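\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[IST and blow-up for nonlocal NLS]{Inverse scattering transform and
finite time blow-up for the nonlocal nonlinear Schr\"odinger equation with
arbitrary nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ablowitz, Luo and Musslimani developed the inverse scattering transform for
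the nonlocal nonlinear Schr\"odinger (NLS) equation with nonzero boundary
conditions in four cases: either sign of the nonlinearity, and a phase
difference of $0$ or $\pi$ between the two infinities. Here the transform is
constructed for arbitrary nonzero boundary values and smooth initial data with
Gaussian tails. Nothing is assumed about eigenvalues or spectral singularities,
and the lifespan of the solution is identified as the first time at which a
Riemann--Hilbert problem has no solution. The main result is that outside the
four cases \emph{every} such solution blows up in finite time, both forward and
backward. For equal amplitudes at infinity, the four cases are therefore exactly
those which admit a global solution in this class. The proof finds a singularity
at a complex time and uses a family of analytic curves to deduce that there is
a real one.
\end{abstract}
\maketitle

\section{Introduction}

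The inverse scattering transform (IST) reduces an integrable wave equation to a
linear problem. For the classical NLS equation this linear problem is always
solvable, and solutions exist for all time. The situation is different for the
nonlocal NLS equation
\begin{equation}\label{nls}
iq_t(x,t)=q_{xx}(x,t)-2\sigma q^2(x,t)q^*(-x,t),\qquad \sigma=\pm1,
\end{equation}
which was introduced and solved for decaying data by Ablowitz and Musslimani
\cite{AM13,AM16}. Its solitons can become singular, even when they are initially
small in Sobolev norms \cite{Genoud}. On the zero background, data in a weighted
Sobolev space with small $L^1$ norm give global solutions \cite{ZF}, and a
continuation beyond blow-up was constructed in \cite{RS23}.

Suppose now that $q(x,0)\to q_\pm=|q_\pm|e^{i\theta_\pm}\ne0$ as
$x\to\pm\infty$. The boundary values evolve according to
\begin{equation}\label{bc}
q_+(t)=q_+e^{2ict},\qquad q_-(t)=q_-e^{2ic^*t},\qquad c=\sigma q_+q_-^* .
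\end{equation}
The constant $c$ is real exactly when $\Delta\theta=\theta_+-\theta_-$ is $0$ or
$\pi$ modulo $2\pi$. Ablowitz, Luo and Musslimani \cite{ALM} developed the IST
in the resulting four cases, assuming that the eigenvalues are simple and lie off
the continuous spectrum. General soliton solutions were then given in
\cite{FLAM}, and long time asymptotics were obtained, under spectral assumptions,
in \cite{RS21,BRS,TLY}. Steps with one vanishing limit are treated in
\cite{RSstep,RST}.

For all other values of $\Delta\theta$, one of the amplitudes in \eqref{bc}
grows exponentially, and \cite{ALM} sets these cases aside. The growth is not in
itself an obstacle to global existence. The background is finite at every time,
and the potential $q(x,t)q^*(-x,t)$ has limits that do not depend on $t$. We know
of no earlier result on whether global solutions exist in this situation.

In this paper we consider arbitrary $q_\pm\neq0$ and smooth data which approach
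$q_\pm$ at a Gaussian rate. This is the decay used in \cite{ALM} to continue the
scattering data analytically, and it allows every smooth function that equals
$q_\pm$ outside an interval. Let $(-T_-,T_+)$ be the maximal interval of
existence. We prove the following.
\begin{enumerate}
\item For all $q_\pm$, the solution is recovered from a Riemann--Hilbert (RH)
problem which needs no hypothesis on the spectrum. The lifespan $T_+$ is the
first time at which this problem fails to be solvable
(Theorems \ref{T:ist} and \ref{T:life}).
\item If $\Delta\theta\ne0,\pi$, then for both signs of $\sigma$ and for
\emph{every} initial datum in the class,
\[
T_\pm<\infty\qquad\text{and}\qquad
\limsup_{t\to\pm T_\pm}\|q(\cdot,t)\|_{L^\infty}=\infty
\]
(Theorem \ref{T:main}). No size, genericity or spectral condition is imposed.
\item If $|q_+|=|q_-|$, some datum in the class has a global solution if and only
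if $\Delta\theta=0$ or $\pi$ (Corollary \ref{C:four}).
\end{enumerate}

The mechanism behind (2) is as follows. When $c$ is not real, the two infinities
have different branch points, and so the reflection cannot vanish identically.
Relative to the background, the radiation which it describes grows like
$e^{2|\Im c|t}$ at all large wave numbers. The place where this radiation first
becomes singular depends on the decay of the reflection coefficient, which can
be very irregular, and we do not try to find it. Instead we find a singularity at
a complex time, and show that it could not be there if all real points were
regular.

Several tools are borrowed. Avoiding spectral assumptions by working outside a
large disc goes back to Zhou \cite{Zhou}, and the use of an entire fundamental
solution inside the disc to Bilman and Miller \cite{BM}. The contour is that of
the Deift--Zhou method \cite{DZ}. The reduction to a Toeplitz operator is in the
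spirit of Segal and Wilson \cite{SW}; see also \cite{KWXZ}. Blow-up was linked to
the failure of an inverse problem by Birnir \cite{Birnir} for the complex KdV
equation, and in \cite{RS23} for \eqref{nls}. The passage from complex to real
singularities is a form of the classical continuity principle of Hartogs.

The paper is arranged as follows. Section 2 contains the linear pair and the
local theory. Sections 3 and 4 treat the direct and inverse problems. Blow-up is
proved in Section 5, and the four cases of \cite{ALM} are considered in
Section 6.

\section{Preliminaries}

Put $r(x,t)=\sigma q^*(-x,t)$, $\sigma_3=\operatorname{diag}(1,-1)$ and
$Q=\left(\begin{smallmatrix}0&q\\ r&0\end{smallmatrix}\right)$. Equation
\eqref{nls} is the compatibility condition of
\begin{equation}\label{lax}
v_x=(-ik\sigma_3+Q)v,\qquad
v_t=\big((2ik^2+iqr)\sigma_3-2kQ-i\sigma_3Q_x\big)v .
\end{equation}
At $t=0$ the limits of $r$ are $r_\pm=\sigma q_\mp^*$. We write $c_\pm=q_\pm r_\pm$,
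so that $c_+=c$ and $c_-=c^*$. A star denotes complex conjugation; a bar is only
a label.

\begin{definition}
An initial datum is \emph{admissible} if $q_x(\cdot,0)\in H^2(\R)$ and, for some
$q_\pm\ne0$ and $C,\alpha>0$,
\[
|q(x,0)-q_\pm|+|q_x(x,0)|\le Ce^{-\alpha x^2},\qquad \pm x\ge0 .
\]
\end{definition}

All data below are admissible. Let $\chi$ be smooth, equal to $0$ for $x\le-1$
and to $1$ for $x\ge1$. The function $g=q_+(t)\chi(x)+q_-(t)\chi(-x)$ solves
\eqref{nls} for $|x|\ge1$. Hence $f=q-g$ satisfies a semilinear Schr\"odinger
equation whose nonlinear term is locally Lipschitz on $H^3$, with norm at most
$C(t,\|f\|_{L^\infty})(1+\|f\|_{H^3})$. The contraction principle and Gronwall's
inequality give a unique maximal solution with
$q-g\in C((-T_-,T_+);H^3)$, and
\begin{equation}\label{alt}
T_\pm<\infty\quad\Longrightarrow\quad
\limsup_{t\to\pm T_\pm}\|q(\cdot,t)\|_{L^\infty}=\infty .
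\end{equation}
The functions $q,q_x,q_{xx},q_t$ are continuous, and bounded on compact time
intervals. Thus \eqref{lax} has a joint matrix solution $U(x,t,k)$ with
$U(0,0,k)=I$. It is entire in $k$, has determinant one, and is
$O(e^{C|k|^2})$ for fixed $(x,t)$.

If $q(x,t)$ solves \eqref{nls}, then so do
\begin{equation}\label{sym}
q(-x,t)\qquad\text{and}\qquad q^*(x,-t).
\end{equation}
Both maps preserve admissibility, and each replaces $c$ by $c^*$.

\section{Direct scattering}

In this section $t=0$.

\subsection{Eigenfunctions}
For $|k|>|c|^{1/2}$ let $\lambda_\pm=(k^2-c_\pm)^{1/2}\sim k$ and
$z_\pm=k+\lambda_\pm$. Define
\[
X_\pm=\mat{-ik}{q_\pm}{r_\pm}{ik},\qquad
E_\pm=\Big(\frac{z_\pm}{2\lambda_\pm}\Big)^{1/2}
\mat{1}{-iq_\pm/z_\pm}{ir_\pm/z_\pm}{1}.
\]
Then $E_\pm$ is analytic, $E_\pm=I+O(1/k)$, $\det E_\pm=1$ and
$X_\pm E_\pm=-i\lambda_\pm E_\pm\sigma_3$.

Let $\Phi_\pm(x,k)$ be the solution of the first equation in \eqref{lax} with
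$e^{-xX_\pm}\Phi_\pm\to I$ as $x\to\pm\infty$. The coefficient matrix in the
equation for $e^{-xX_\pm}\Phi_\pm$ has Gaussian decay, locally uniformly in
$k\in\C$. So $\Phi_\pm$ exists, is entire in $k$, and has determinant one. The
eigenfunctions are the columns of
\[
(\bar\psi,\psi)=\Phi_+E_+,\qquad (\phi,\bar\phi)=\Phi_-E_- .
\]
For large positive $\Im k$, $\psi$ decays at $+\infty$ and $\phi$ at $-\infty$.
For large negative $\Im k$ the same is true of $\bar\psi$ and $\bar\phi$. Let
$e_1,e_2$ be the standard basis, and put $y_\pm=\max(\pm\Im k,0)$.

\begin{lemma}\label{L:jost}
There are $\rho,C,C_0>0$ such that, at $x=0$ and for $|k|\ge\rho$,
\[
|\phi-e_1|+|\psi-e_2|\le \frac{C}{|k|}e^{C_0y_-^2},\qquad
|\bar\psi-e_1|+|\bar\phi-e_2|\le \frac{C}{|k|}e^{C_0y_+^2}.
\]
\end{lemma}

\begin{proof}
We treat $\psi$; the other three are analogous. Let $x\ge0$, $\lambda=\lambda_+$
and $\widetilde Q=Q-Q(+\infty)$. The substitution
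$v=E_+\big(I+\sigma_3\widetilde Q/(2i\lambda)\big)\tilde v$ cancels the
perturbation to leading order and gives
\[
\tilde v_x=(-i\lambda\sigma_3+B)\tilde v,\qquad
|B|\le C|k|^{-1}e^{-\alpha x^2}.
\]
The solution corresponding to $\psi$ is $\tilde v=e^{i\lambda x}n$, where
\[
n(x)=e_2-\int_x^\infty\operatorname{diag}(e^{2i\lambda(y-x)},1)B(y)n(y)\,dy .
\]
Let $\mu=\max(-\Im\lambda,0)\le y_-+1$. In the iterated integrals the factors
$e^{2\mu(y_j-y_{j-1})}$ telescope, so
\[
|n(0)-e_2|\le e^{\|B\|_{L^1}}\int_0^\infty e^{2\mu y}|B(y)|\,dy
\le C|k|^{-1}e^{\mu^2/\alpha}.
\]
This is the required estimate, with $C_0=2/\alpha$.
\end{proof}

\subsection{Scattering data}
The relations
\begin{equation}\label{scat}
\phi=a\bar\psi+b\psi,\qquad \bar\phi=\bar b\bar\psi+\bar a\psi,\qquad
a\bar a-b\bar b=1
\end{equation}
define $a=\det(\phi,\psi)$, $\bar a=\det(\bar\psi,\bar\phi)$,
$b=\det(\bar\psi,\phi)$ and $\bar b=\det(\bar\phi,\psi)$. They are analytic for
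$|k|>|c|^{1/2}$. By Lemma \ref{L:jost}, for $|k|\ge\rho$,
\begin{equation}\label{ab}
\begin{gathered}
a=1+O(1/k)\quad(\Im k\ge-2),\qquad \bar a=1+O(1/k)\quad(\Im k\le2),\\
|b|+|\bar b|\le C|k|^{-1}e^{C_0(\Im k)^2}.
\end{gathered}
\end{equation}
We enlarge $\rho$ so that $\rho>|c|^{1/2}$, and $|a|\ge1/2$ and
$|\bar a|\ge1/2$ in the respective regions. Zeros of $a$ and $\bar a$ in
$|k|<\rho$ will play no role.

\begin{lemma}\label{L:b}
If $c\notin\R$, then $b$ does not vanish identically.
\end{lemma}

\begin{proof}
The matrix $H(k)=\Phi_+(0,k)^{-1}\Phi_-(0,k)$ is entire and invertible. If
$b\equiv0$, then for large $k$
\[
\det\left(\binom{k+\lambda_+}{ir_+},\;H(k)\binom{k+\lambda_-}{ir_-}\right)=0 .
\]
Continue this identity to a point near $\sqrt{c^*}$, avoiding the branch points,
and then once around $\sqrt{c^*}$. Since $c\ne c^*$, this circuit leaves
$\lambda_+$ unchanged and reverses the sign of $\lambda_-$. The nonzero vector
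$(k+\lambda_+,ir_+)^T$ is therefore parallel to both vectors
$H(k)(k\pm\lambda_-,ir_-)^T$. This is impossible, because their determinant is
$2i\lambda_-r_-\neq0$.
\end{proof}

\section{Inverse scattering}

From now on $\lambda=\lambda_+$, $E=E_+$, and the eigenfunctions are evaluated at
$x=t=0$. Fix $t_0\in(0,T_+)$ and an angle $\vartheta\in(0,\pi/6]$ with
$C_0\sin\vartheta\le t_0$. Constants may depend on the initial datum, $t_0$ and
$\vartheta$. We allow complex values
\[
x\in\C,\qquad t\in S=\{t:\ |t|>t_0,\ |\arg t|<\vartheta/2\}.
\]
These variables enter only through the phase $\Omega(k)=\lambda\,(x-2kt)$.

\subsection{Riemann--Hilbert problem}
A \emph{star} with center $p$, where $|\Im p|\le1$, consists of five curves
issuing from $p$. Four of them, $\Sigma_1,\dots,\Sigma_4$, are the rays at angles
$\vartheta$, $\pi-\vartheta$, $\pi+\vartheta$, $-\vartheta$. The fifth,
$\Sigma_0$, runs to $+\infty$ within $|\Im k|\le1$, as a smooth graph of slope at
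most $\vartheta/2$. It is horizontal unless we say otherwise. Put
$\kappa_0=\frac14\sin\vartheta$. We take $\Re p$ so large that
\begin{equation}\label{far}
|k|\ge2\kappa_0|p|\ge4\rho\qquad\text{on the star}.
\end{equation}
All five curves are oriented from left to right, so that the $+$ side is the
upper one. Let $D_j$ be the region between $\Sigma_j$ and $\Sigma_{j+1}$, with
indices modulo $5$. Thus $D_2$ is the left sector, which contains the origin.
Define
\[
N=We^{i\Omega\sigma_3}E^{-1},\qquad
W=\begin{cases}
(\phi/a,\ a\bar\phi)&\text{in }D_0,\\
(\phi/a,\ \psi)&\text{in }D_1,\\
(\bar\psi,\ \psi)&\text{in }D_2,\\
(\bar\psi,\ \bar\phi/\bar a)&\text{in }D_3,\\
(\bar a\phi,\ \bar\phi/\bar a)&\text{in }D_4.
\end{cases}
\]
In $D_2$ we have $N=\Phi_+(0,k)e^{-(x-2kt)X_+}$, which is entire. So $N$ is
analytic off the star, and $\det N=1$. By \eqref{scat}, $N_+=N_-EJE^{-1}$, where
$J=(a\bar a)^{-\sigma_3}$ on $\Sigma_0$, and on $\Sigma_1,\dots,\Sigma_4$
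respectively
\[
J=\mat1{-a\bar be^{-2i\Omega}}01,\quad
\mat10{\frac ba e^{2i\Omega}}1,\quad
\mat1{-\frac{\bar b}{\bar a}e^{-2i\Omega}}01,\quad
\mat10{\bar abe^{2i\Omega}}1 .
\]
Far out on the rays, and on parallel rays, the exponentials are at most
$\exp(-4|t||k|^2\sin\frac{3\vartheta}2+O(|k|))$. By \eqref{ab} and the choice of
$\vartheta$, $J-I$ has Gaussian decay there. Near $\Sigma_0$ we have
$J-I=O(k^{-2})$.

\medskip\noindent\textbf{RH problem.} \emph{Find $M(k)$, analytic off the star
and continuous up to it from each region, such that $M_+=M_-EJE^{-1}$ and $M\to I$
as $k\to\infty$.}\medskip

Equivalently, $M=FN\to I$ for some entire matrix $F$. By Liouville's theorem a
solution has determinant one and is unique.

\begin{definition}
A point $(x,t)\in\C\times S$ is \emph{regular} if the RH problem has a solution,
and \emph{singular} otherwise.
\end{definition}

This does not depend on the star. Indeed, outside a compact set the matrices $N$
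for two stars differ only in the half-strips between corresponding curves. There
they differ by a factor $EJ^{\pm1}E^{-1}$, which tends to $I$.

\subsection{Recovery of the potential}

\begin{theorem}\label{T:ist}
Let $x\in\R$ and $t_0<t<T_+$. Then $(x,t)$ is regular, and
\begin{equation}\label{rec}
q=2ie^{2ict}\lim_{k\to+i\infty}k(ME)_{12},\qquad
r=-2ie^{-2ict}\lim_{k\to+i\infty}k(ME)_{21}.
\end{equation}
\end{theorem}

\begin{proof}
We show that $F=e^{-ict\sigma_3}U(x,t,k)$ has the required property. Let
$k\in D_1$ be large, so that $\Im k$ is comparable to $|k|$, and let $v=U\psi$.
At time $0$, $v\to0$ as $x\to+\infty$. The coefficients of the time equation in
\eqref{lax} are bounded in $x$, so the same holds at all times in $[0,t]$. Also
\[
(|v_1|^2-|v_2|^2)_x\ge2(\Im k-\|q\|_{L^\infty})|v|^2>0 .
\]
Hence $|v_1|<|v_2|$ everywhere. The bounded function $f=v_1/v_2$ satisfies
$f_x=-2ikf+q-rf^2$, and so
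\[
f(x)=-\int_x^\infty e^{2ik(y-x)}(q-rf^2)(y)\,dy .
\]
This gives first $f=O(1/k)$ and then, after an integration by parts,
$f=q/(2ik)+O(k^{-2})$. Consequently
\begin{align*}
(\log v_2)_x&=ik+rf=ik+O(1/k),\\
(\log v_2)_t&=-2ik^2-iqr+(ir_x-2kr)f=-2ik^2+O(1/k).
\end{align*}
With Lemma \ref{L:jost} we get $v=e^{i(kx-2k^2t)}(e_2+O(1/k))$. Since
$\Omega=kx-2k^2t+ct+O(1/k)$, it follows that $F\psi e^{-i\Omega}=e_2+O(1/k)$.

The same argument, with the components or the two infinities interchanged,
applies to $\phi$ in $D_1$ and to $\bar\psi,\bar\phi$ in $D_3$. For $v=U\phi$ it
gives $v_2/v_1=-r/(2ik)+O(k^{-2})$. Thus $FN=I+O(1/k)$ in the closures of $D_1$
and $D_3$, and the limits \eqref{rec} hold.

By the jump relations and the decay of $J-I$, the estimate $FN=I+O(1/k)$ holds
on the other side of each of the four rays. Now $FN$ is analytic in $D_2$, and
$F(\phi,\bar\phi)e^{i\Omega\sigma_3}$ is analytic in the sector between
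$\Sigma_4$ and $\Sigma_1$. Both are $O(e^{C|k|^2})$ in their sectors and
$I+O(1/k)$ on the boundaries. The sectors have opening $2\vartheta<\pi/2$, so
the Phragm\'en--Lindel\"of principle gives $I+O(1/k)$ inside. By \eqref{ab}, this
proves the estimate for $FN$ in $D_2$, $D_0$ and $D_4$.
\end{proof}

\subsection{Reduction to a circle}
We use three standard facts.

\smallskip
(F1) \emph{Small norm problems} \cite{DZ,Lenells}. The Cauchy projections
$\mathcal C_\pm$ are bounded on $L^2$ of a star, uniformly over stars. Let
$w\in L^1\cap L^\infty$, with $\|w\|_\infty$ small and $\det(I+w)=1$. Then the
problem $Y_+=Y_-(I+w)$, $Y(\infty)=I$ has a unique $L^2$ solution, namely
\begin{equation}\label{small}
Y(k)=I+\frac1{2\pi i}\int\frac{(\nu w)(k')}{k'-k}\,dk',\qquad
\nu=I+\mathcal C_-(\nu w).
\end{equation}
Here $\|\nu-I\|_2\le C\|w\|_2$ and $\det Y=1$, and $Y$ depends holomorphically on
$w$. Our jumps continue analytically, with the same decay, near the distant parts
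of the star. Shifting the contour there shows that $Y\to I$ uniformly as
$k\to\infty$.

\smallskip
(F2) \emph{Toeplitz operators} \cite{CG}. Let $G$ be analytic near a circle
$|k|=L$, with $\det G=1$. Let $P_+$ be the projection onto nonnegative powers of
$k$. On row vectors in the Hardy space of the disc, the operator
$\T(G)u=P_+(uG)$ is Fredholm of index zero. It is invertible if and only if
$G_{\rm in}G=G_{\rm out}$ for matrices that are analytic and invertible inside
and outside the circle respectively, with $G_{\rm out}(\infty)=I$. In that case
$P_+(G_{\rm in}G)=I$, so the coefficient of $1/k$ in $G_{\rm out}$ is bounded in
terms of $L$, $\|G\|_\infty$ and $\|\T(G)^{-1}\|$.

\smallskip
(F3) \emph{Holomorphic families}. Let $\T(\zeta)$ be a holomorphic family of
Fredholm operators on a plane domain, invertible at some point. By the analytic
Fredholm theorem, the points where it is not invertible are isolated. They are
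also stable, in the following sense. Suppose $\T$ is invertible on the boundary of
a disc but not at its center. Then any holomorphic family which is uniformly close
enough to $\T$ on the closed disc fails to be invertible somewhere inside.
Otherwise the maximum principle would bound its inverse at the center by the bound
on the boundary, and a Neumann series would invert $\T$ there.

\begin{lemma}\label{L:circle}
Let $L\ge2\rho$. Suppose that $\det Y=1$, that $Y\to I$ at infinity, and that
$Y_+=Y_-J$ in the $L^2$ sense on the part of the star in $|k|>L/2$, with $Y$
analytic elsewhere in that region. Put $G=NEY^{-1}$. Then $(x,t)$ is regular if
and only if $\T(G)$ is invertible on $|k|=L$. In that case $ME=G_{\rm out}Y$ for
$|k|>L$. If $Y$ solves the jump problem on the whole star and $L\le\kappa_0|p|$,
then $G$ may be replaced by $EY^{-1}$.
\end{lemma}

\begin{proof}
The matrices $NE$ and $Y$ have the same jumps, so $G$ is analytic for $|k|>L/2$.
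For entire $F$ we have $FNE=FGY$, so $FN\to I$ if and only if $FG\to I$. Such an
$F$ gives the factorization $G_{\rm in}=F$, $G_{\rm out}=FG$. Conversely, given a
factorization, $G_{\rm out}G^{-1}$ continues $G_{\rm in}$ to an entire function
$F$. If $L\le\kappa_0|p|$, the disc lies in $D_2$. There $N$ is analytic and
invertible, and it can be absorbed into $G_{\rm in}$.
\end{proof}

\subsection{The stationary point}
Write $\xi=x/t$. For a large constant $\xi_0$, let
\[
\D=\{(x,t):\ t\in S,\ \Re\xi>\xi_0,\ |\Im\xi|<1\}.
\]
For $(x,t)\in\D$ we center the star at the stationary point of $\Omega$,
\[
p=p(\xi)=\tfrac18\big(\xi+\sqrt{\xi^2+32c}\big)=\tfrac14\xi+\frac{2c}{\xi}+O(\xi^{-3}).
\]
The stationary value is
\begin{equation}\label{value}
\Omega_0=\Omega(p)=t\,h(\xi),\qquad
h(\xi)=\frac{2\lambda(p)^3}{p}=\frac{\xi^2}8-c+O(\xi^{-2}).
\end{equation}
By \eqref{far}, on the star
$\Omega''/t=\lambda''(\xi-2k)-4\lambda'=-4+O(p^{-2})$. Hence on the four rays
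\begin{equation}\label{quad}
\Omega(k)-\Omega_0=-2t(k-p)^2\big(1+O(p^{-2})\big).
\end{equation}
Put $s=|k-p|$ and $w=e^{i\Omega_0\sigma_3}Je^{-i\Omega_0\sigma_3}-I$. By
\eqref{quad}, the exponential factor in $w$ is at most
$\exp(-4|t|s^2\sin\vartheta)$ on each ray. On the other hand, the choice of
$\vartheta$ gives $C_0(\Im k)^2\le2C_0+2|t|s^2\sin\vartheta$. So \eqref{ab} yields
\begin{equation}\label{w}
|w|\le C|p|^{-1}e^{-2|t|s^2\sin\vartheta}\ \text{ on the rays},\qquad
|w|\le C|b\bar b|\le C|k|^{-2}\ \text{ on }\Sigma_0 .
\end{equation}
For large $\xi_0$, (F1) provides a solution $\widetilde Y$ with jump $I+w$, and
\begin{equation}\label{Y}
\widetilde Y=I+O(1/p)\qquad\text{for }|k|\le\kappa_0|p|,
\end{equation}
uniformly in $\D$. The matrix
$Y=e^{-i\Omega_0\sigma_3}\widetilde Ye^{i\Omega_0\sigma_3}$ has jump $J$ on the
whole star.

\begin{lemma}\label{L:family}
There is a holomorphic family $\T(x,t)$ of Fredholm operators on $\D$ which is
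invertible exactly at the regular points. For each $A>0$ there is $\xi_A$ such
that all points of $\D$ with
\[
|\Im\Omega_0|\le A,\qquad \Re\xi\ge\xi_A
\]
are regular. The coefficient of $1/k$ in $ME$ at $+i\infty$ is bounded on this set.
\end{lemma}

\begin{proof}
Take $\T(x,t)=\T(EY^{-1})$ on the fixed circle $|k|=2\rho$, and apply
Lemma \ref{L:circle}. After translating the center of the star to the origin, $w$
is a holomorphic function of $(x,t)$ on a fixed contour. Hence $\T(x,t)$ is
holomorphic.

If $|\Im\Omega_0|\le A$, then $Y=I+O(e^{2A}/p)$ on the circle by \eqref{Y}. The
operator $\T(E)$ is invertible, since $G_{\rm in}=I$, $G_{\rm out}=E$ is a
factorization. So $\T(x,t)$ has a uniformly bounded inverse when $p$ is large.
The last assertion follows from $ME=G_{\rm out}Y$, (F2) and \eqref{small}.
\end{proof}

\subsection{The lifespan}

\begin{theorem}\label{T:life}
With the convention $\inf\emptyset=\infty$,
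\[
T_+=\inf\{t>t_0:\ (x,t)\text{ is singular for some }x\in\R\},
\]
and the infimum is attained when it is finite.
\end{theorem}

\begin{proof}
By Theorem \ref{T:ist}, it suffices to reach a contradiction when $T_+<\infty$ and
$(x,T_+)$ is regular for all $x\ge0$. Let $t<T_+$ be near $T_+$. For large real
$x$, \eqref{value} shows that $\Im\Omega_0$ is bounded. By Lemma \ref{L:family} and
\eqref{rec}, $q$ and $r$ are bounded for $x\ge x_1$, for some $x_1$.

For $0\le x\le x_1$, fix a star. Choose $L$ so large that the restriction of $J-I$
to $|k|\ge L/2$ is uniformly small in $L^1\cap L^\infty$. Let $Y$ be the solution
given by (F1) for this truncated jump. The matrix $G$ of Lemma \ref{L:circle} is
continuous in $(x,t)$, and $\T(G)$ is invertible on the compact set
$[0,x_1]\times\{T_+\}$. Its inverse is therefore bounded nearby, and \eqref{rec}
bounds $q$ and $r$ there too.

Since $r(x,t)=\sigma q^*(-x,t)$, the function $q$ stays bounded on the whole line
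as $t\to T_+$. This contradicts \eqref{alt}.
\end{proof}

\section{The case of $\theta_+-\theta_-\ne0,\pi$}

In Lemmas \ref{L:complex} and \ref{L:real} we assume that $\Im c>0$.

\subsection{Singularities at complex times}

\begin{lemma}\label{L:complex}
There are singular points $(\xi_nt_n,t_n)\in\D$, with $\xi_n$ real, such that
\[
\Im\Omega_0<0,\qquad \xi_n\to\infty,\qquad |t_n|\to\infty,\qquad
\xi_n^2\arg t_n\to8\Im c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\xi$.} By \eqref{ab}, $b(p(\xi))\to0$ as $\xi\to+\infty$
through real values. By Lemma \ref{L:b}, the zeros of $b$ are isolated. Let $\xi_n$
be a point of $[n,\infty)$ at which $|b(p(\xi))|$ is largest. We drop the index,
and all limits below are as $n\to\infty$. Thus
\[
0<\varepsilon:=|b(p)|\le C/|p|\to0 .
\]
We take $\Sigma_0=\{p(\xi'):\xi'\ge\xi\}$, so that $|b|\le\varepsilon$ on
$\Sigma_0$. The construction of $Y$ and the estimates \eqref{w}, \eqref{Y} hold
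for this star as well.

\emph{Step 2: the entry $\widetilde Y_{21}$.} Let $t\in S$ with
$\frac12\varepsilon^{-3}\le|t|\le2\varepsilon^{-3}$. The entry $w_{21}$ is
supported on the straight line $\Sigma_2\cup\Sigma_4$. By \eqref{ab} and
\eqref{quad}, on this line
\[
w_{21}(k)=b(k)\big(1+O(1/p)\big)\exp\big(-4it(k-p)^2(1+O(p^{-2}))\big).
\]
Cauchy's estimate gives $|b(k)-b(p)|\le Cse^{Cs^2}$. Hence
$|w_{21}|\le C(\varepsilon+s)e^{-|t|s^2\sin\vartheta}$. Since
$|t|^{-1/2}=O(\varepsilon^{3/2})$, this and \eqref{w} give
\[
\|w_{21}\|_\infty\le C\varepsilon,\qquad
\|w_{21}\|_2\le C\varepsilon^{7/4},\qquad
\|w_{jj}\|_2+\|w_{jj}\|_\infty\le C\varepsilon\quad(j=1,2).
\]
Let $n_1=\|\nu_{21}\|_2$ and $n_2=\|\nu_{22}-1\|_2$. The second row of the equation
for $\nu$ in \eqref{small} is
\[
\nu_{21}=\mathcal C_-(\nu_{21}w_{11}+\nu_{22}w_{21}),\qquad
\nu_{22}-1=\mathcal C_-(\nu_{21}w_{12}+\nu_{22}w_{22}).
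\]
Therefore
\[
n_1\le C(\varepsilon n_1+\varepsilon n_2+\varepsilon^{7/4}),\qquad
n_2\le C(n_1/|p|+\varepsilon n_2+\varepsilon),
\]
so that $n_2\le C\varepsilon$ and $n_1\le C\varepsilon^{7/4}$. It follows that
\begin{equation}\label{err}
\|(\nu w)_{21}-w_{21}\|_1\le n_1\|w_{11}\|_2+n_2\|w_{21}\|_2
\le C\varepsilon^{11/4}=o(\varepsilon|t|^{-1/2}).
\end{equation}

Let $|k|=\kappa_0|p|$. In the integral of $w_{21}(k')/(k'-k)$ we replace the
integrand by $b(p)e^{-4it(k'-p)^2}/(p-k)$. The error in the integrand is at most
\[
\frac C{|p|}\Big(s+\frac{\varepsilon(1+|t|s^2)}{|p|}\Big)e^{-|t|s^2\sin\vartheta},
\qquad s=|k'-p|,
\]
and its integral is $o(\varepsilon|t|^{-1/2}/|p|)$. Evaluating the Gaussian integral
and using \eqref{small} and \eqref{err}, we obtain, uniformly on the circle,
\begin{equation}\label{Y21}
\widetilde Y_{21}(k)=\frac{\gamma\,b(p)\,t^{-1/2}}{k-p}\,(1+o(1)),\qquad
\gamma=-\frac1{2\pi i}\Big(\frac{\pi}{4i}\Big)^{1/2}.
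\end{equation}

\emph{Step 3: choice of $t$.} With $h=h(\xi)$, define
\[
\beta(t)=\gamma\,b(p)\,p^{-2}t^{-1/2}e^{2ith},\qquad \beta_*=\frac2{iq_+}.
\]
Let $t'=\varepsilon^{-3}e^{-i\arg h}$, so that $t'h$ is real. By \eqref{value},
$\xi^2\arg t'\to8\Im c$. Let $\ell$ be the principal logarithm of
$\beta_*/\beta(t')$. Since $|\beta(t')|=|\gamma|\varepsilon^{5/2}|p|^{-2}$ and
$|p|\le C/\varepsilon$, we have $\Re\ell\to+\infty$ and
$|\ell|\le C\log(1/\varepsilon)$. Set
\[
t(\zeta)=t'+\frac{\ell+\zeta}{2ih},\qquad |\zeta|\le1 .
\]
Then $t(\zeta)/t'=1+o(\xi^{-2})$. So, uniformly in $\zeta$,
\begin{equation}\label{tz}
\begin{gathered}
\xi^2\arg t(\zeta)\to8\Im c,\qquad \beta(t(\zeta))\to\beta_*e^\zeta,\\
\Im\Omega_0=-\tfrac12\Re(\ell+\zeta)\to-\infty .
\end{gathered}
\end{equation}

\emph{Step 4: the limiting symbol.} Put $k=p\kappa$ with $|\kappa|=\kappa_0$, and
conjugate by $\operatorname{diag}(p,1)$. This multiplies $(1,2)$ entries by $p$ and
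divides $(2,1)$ entries by $p$. It does not affect the existence of a
factorization. Recall that $Y_{21}=e^{2i\Omega_0}\widetilde Y_{21}$ and
$Y_{12}=e^{-2i\Omega_0}\widetilde Y_{12}$. By \eqref{Y}, \eqref{Y21} and
\eqref{tz}, the conjugated symbol $EY^{-1}$ converges, uniformly in $\kappa$ and
$\zeta$, to
\[
G_\beta=\mat1{d/\kappa}01\mat10{-\beta/(\kappa-1)}1,\qquad
d=-\frac{iq_+}2,\quad \beta=\beta_*e^\zeta .
\]
A row vector $u$ lies in the kernel of $\T(G_\beta)$ exactly when $v=uG_\beta$
contains only negative powers of $\kappa$. The relation $v=uG_\beta$ reads
\[
v_2=u_2+\frac{d\,u_1}\kappa,\qquad u_1=v_1+\frac{\beta v_2}{\kappa-1}.
\]
Projecting gives $v_2=d\,u_1(0)/\kappa$ and $u_1=\beta d\,u_1(0)/(\kappa-1)$, and
$u_2$ is determined by $u_1$. Setting $\kappa=0$, we see that a nonzero solution
exists if and only if $\beta d=-1$, that is, $\beta=\beta_*$.

Thus $\T(G_{\beta_*e^\zeta})$ is invertible for $0<|\zeta|\le1$ and not for
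$\zeta=0$. By (F3) and Lemma \ref{L:circle}, for large $n$ there is a $\zeta$ in the
unit disc such that $(\xi t(\zeta),t(\zeta))$ is singular. The remaining
assertions follow from \eqref{tz}.
\end{proof}

\subsection{From complex to real singularities}
Put $m=|c|+1$ and $\tau_0=4t_0$.

\begin{lemma}\label{L:real}
Suppose that every real point of $\D$ is regular. Then, for all sufficiently large
real $\xi$, every point $(\xi\tau,\tau)$ with
\[
\Re\tau\ge\tau_0,\qquad 0\le\Im\tau\le\frac{32m}{\xi^2}\Re\tau,\qquad
\Im\Omega_0\le0
\]
is regular.
\end{lemma}

\begin{proof}
We bend the complex line $x=\xi t$ into curves on which $t$ stays bounded. For
$0\le\delta\le1/\tau_0$ and $\tau=\tau_1+i\tau_2$, let
\[
x=\xi\tau,\qquad t=\frac{\tau}{1+\delta\tau},\qquad
\tau\in R_\delta=\Big\{\tau_1\ge\tau_0,\ \
0\le\tau_2\le\frac{32m\,\tau_1}{\xi^2(1+\delta\tau_1)^2}\Big\}.
\]
Here $x/t=\xi(1+\delta\tau)$ has real part at least $\xi$, and imaginary part in
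$[0,32m/\xi]$. Moreover $|t|\ge(\delta+1/|\tau|)^{-1}\ge2t_0$ and
$0\le\arg t\le\arg\tau\le32m/\xi^2$. So for large $\xi$ all these points lie in
$\D$, and $|\tau|\le2\tau_1$. By \eqref{value},
\[
\Big|\Im\Omega_0-\frac{\xi^2}8\tau_2(1+2\delta\tau_1)\Big|
\le m|t|\le\frac{2m\,\tau_1}{1+\delta\tau_1}.
\]
Consequently $\Im\Omega_0>0$ on the upper edge of $R_\delta$, and
\begin{equation}\label{bound}
|\Im\Omega_0|\le\frac{10m\,\tau_1}{1+\delta\tau_1}\qquad\text{throughout }R_\delta .
\end{equation}
Let $K_\delta=\{\tau\in R_\delta:\Im\Omega_0\le0\}$, and let $\Lambda$ be the set of
$\delta\in[0,1/\tau_0]$ for which $K_\delta$ contains a singular point. We must show
that $0\notin\Lambda$. Take $A=10m\tau_0$ and $\xi\ge\xi_A$ in
Lemma \ref{L:family}.

\emph{The value $1/\tau_0$ is not in $\Lambda$.} For this $\delta$, \eqref{bound}
gives $|\Im\Omega_0|\le A$ on all of $R_\delta$.

\emph{The set $\Lambda$ is open in $[0,1/\tau_0]$.} Points with $\tau_2=0$ are real,
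and so regular by hypothesis. Points with $\tau_1=\tau_0$ or $\Im\Omega_0=0$ are
regular by \eqref{bound} and Lemma \ref{L:family}. The upper edge of $R_\delta$ does
not meet $K_\delta$. Hence at a singular point of $K_\delta$ all the inequalities
defining $K_\delta$ are strict. The family $\tau\mapsto\T(x,t)$ is holomorphic on a
connected neighborhood of $R_\delta$ and invertible at $\tau_0$. By (F3), the
singular point is isolated, and it persists when $\delta$ is changed slightly.

\emph{The set $\Lambda\setminus\{0\}$ is closed in $(0,1/\tau_0]$.} If
$\delta\ge\delta_1>0$, then $|\Im\Omega_0|\le10m/\delta_1$ by \eqref{bound}, while
$\Re(x/t)\ge\xi(1+\delta_1\tau_1)$. By Lemma \ref{L:family}, the singular values of
$\tau$ then lie in a bounded set that depends only on $\delta_1$. A limit of
noninvertible operators is noninvertible, and the claim follows.

Since $(0,1/\tau_0]$ is connected, it contains no point of $\Lambda$. Since
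$\Lambda$ is open, it does not contain $0$ either.
\end{proof}

\subsection{Blow-up}

\begin{theorem}\label{T:main}
Let $\sigma=\pm1$, and let $q_\pm\ne0$ satisfy $q_+q_-^*\notin\R$. For every
admissible initial datum with these limits, the solution of \eqref{nls} blows up in
finite time in both directions:
\[
T_\pm<\infty,\qquad \limsup_{t\to\pm T_\pm}\|q(\cdot,t)\|_{L^\infty}=\infty .
\]
\end{theorem}

\begin{proof}
By the symmetries \eqref{sym} and by \eqref{alt}, it is enough to prove that
$T_+<\infty$ when $\Im c>0$. Suppose that $T_+=\infty$. By Theorem \ref{T:ist}, every
real point of $\D$ is regular, so Lemma \ref{L:real} applies. Since
$0<8\Im c<32m$, the points of Lemma \ref{L:complex} satisfy its inequalities for
large $n$, with $\xi=\xi_n$ and $\tau=t_n$. They are therefore both regular and
singular, which is a contradiction.
\end{proof}

\begin{remark}
Lemmas \ref{L:complex} and \ref{L:real} concern only the RH problem, and they remain
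valid when $t_0$ and $\xi_0$ are increased with $\vartheta$ fixed. For $\Im c>0$ they
therefore give real singular points at which $t$ and $x/t$ are both arbitrarily
large. A continuation past $T_+$ by means of the RH problem meets singular points
again and again.
\end{remark}

\section{The case of $\theta_+-\theta_-=0,\pi$}

The condition on the phases in Theorem \ref{T:main} cannot be relaxed.

\begin{corollary}\label{C:four}
Let $\sigma=\pm1$ and $|q_+|=|q_-|>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] some admissible datum with limits $q_\pm$ has $T_+=\infty$;
\item[(ii)] some admissible datum with limits $q_\pm$ has $T_+=T_-=\infty$;
\item[(iii)] $\theta_+-\theta_-$ is $0$ or $\pi$ modulo $2\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{T:main}. Assume
(iii). If $q_+=q_-$, the solution $q_+e^{2ict}$ is global. If $q_+=-q_-$, take
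$q(x,0)=q_+\operatorname{erf}x$. By uniqueness the solution is odd in $x$, so it
satisfies the classical equation $iq_t=q_{xx}+2\sigma|q|^2q$.

We now use \cite[Theorem 3]{KWXZ}. For either sign of the classical cubic equation,
a smooth datum with all derivatives bounded has a global solution which is bounded
on finite time intervals. It is unique among classical solutions for which $q$ and
$q_x$ are bounded on such intervals. Our solution coincides with it, and
\eqref{alt} gives $T_\pm=\infty$.
\end{proof}

\section{Conclusion}

The nonlocal NLS equation has been considered with arbitrary nonzero boundary
values. For admissible data, one RH problem describes the solution and its lifespan
in all cases, whatever the discrete spectrum may be. When the phase difference is
not $0$ or $\pi$, every solution in this class blows up in finite time. The
restriction to four cases, made in \cite{ALM} to keep the background bounded, is
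thus necessary for global existence.

Gaussian decay is used in an essential way, since it is what defines the RH problem
for complex $t$. We have not proved Theorem \ref{T:main} for data with only
exponential or algebraic tails. The argument also gives no explicit upper bound for
the blow-up time.

\end{document}
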